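\documentclass[11pt]{article}
\usepackage{a4wide,amsmath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{On the Bavinck--Koekoek difference equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavinck and Koekoek proved that the polynomials orthogonal for the Charlier
weight plus a mass $N$ at the origin satisfy a unique difference equation of
a prescribed form, linear in $N$. We give a short proof of this theorem,
including the explicit coefficients and the infinite order. The operator is
defined by its eigenvalues, and one summation by parts shows that it has the
required form.
\end{abstract}

\section{Introduction}

In \cite{BK} H. Bavinck and R. Koekoek, answering a question of R.A. Askey,
determined the unique difference equation
\begin{equation}\label{DV}
N\sum_{i=0}^{\infty}A_i(x)\Delta^iy(x)+x\Delta\nabla y(x)
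+(a-x)\Delta y(x)+ny(x)=0
\end{equation}
for the orthogonal polynomials ($y$ having degree $n$) of the inner product
\begin{equation}\label{ip}
\langle f,g\rangle=\sum_{x=0}^{\infty}\frac{e^{-a}a^x}{x!}f(x)g(x)
+Nf(0)g(0),\qquad a>0,\ N\ge0.
\end{equation}
They substitute the polynomials into (\ref{DV}) and obtain two infinite
systems for the same unknowns $A_i$. They find $A_0$ by an induction at
$x=0$, solve one system, and check that the solution also satisfies the
other. The infinite order is deduced from the leading coefficients of the
$A_i$ and the interlacing of zeros of Laguerre polynomials. The Laguerre and
Meixner analogues of their theorem are in \cite{KK} and \cite{BH}.

In \cite{Bav} H. Bavinck gave general conditions under which linearly
perturbed polynomials are eigenfunctions of a linearly perturbed operator.
Related constructions of differential operators appear in \cite{JKY} and
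\cite{KLY}. We use nothing from these three papers, and have not compared
their proofs with ours in detail.

In \cite[Lemma 3.1]{Dur} A.J. Dur\'an built operators of finite order whose
eigenfunctions are combinations of two consecutive classical polynomials.
This is the closest argument known to us, and our rule (\ref{lam}) for the
eigenvalues is his. He assembles the operator from the classical one and an
auxiliary $\mathcal{D}$-operator, and then verifies the eigenvalue equation.
His calculation can be adapted to the existence part of the present problem,
but the lemma itself assumes polynomial eigenvalues, which we do not have,
and it does not address uniqueness.

In this paper we work in the opposite direction. We define the operator by
its eigenvalues, so that no equation has to be verified, and we evaluate it
on the kernel polynomials, which do not depend on $N$. The result is visibly
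of first degree in $N$. Uniqueness follows by comparing two values of $N$,
and the order is infinite because the eigenvalues are not polynomial in $n$.
The expansion of the operator in powers of $\Delta$ uses the reciprocal of
the generating function, an idea taken from \cite{BK}. We assume only the
three classical formulas (\ref{gen}), (\ref{orth}) and (\ref{L}) below.

\section{Definitions and notations}

We write $\Delta f(x)=f(x+1)-f(x)$ and $\nabla f(x)=f(x)-f(x-1)$. For real
$a$ the Charlier polynomials, normalized as in \cite{BK}, are given by
\begin{equation}\label{gen}
\sum_{n=0}^{\infty}C_n^{(a)}(x)t^n=e^{-at}(1+t)^x.
\end{equation}
From now on $a>0$ is fixed, $C_n:=C_n^{(a)}$ and $C_{-1}:=0$. It is classical
(see \cite[Chapter VI]{Chi}, where the polynomials are $n!\,C_n$) that
\begin{equation}\label{orth}
\sum_{x=0}^{\infty}\frac{e^{-a}a^x}{x!}C_m(x)C_n(x)
=\frac{a^n}{n!}\delta_{mn}
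\end{equation}
and
\begin{equation}\label{L}
LC_n=-nC_n,\qquad\text{where }L:=x\Delta\nabla+(a-x)\Delta.
\end{equation}
By (\ref{gen}), $C_n$ has degree $n$, $C_n(0)=(-a)^n/n!$ and
$\Delta C_n=C_{n-1}$.

Our calculations take place in the basis
$$K_n(x):=(-1)^nC_n(x-1),\qquad n=0,1,2,\ldots,$$
with $K_{-1}:=0$. The relation $\Delta C_n=C_{n-1}$ says that
$K_n-K_{n-1}=(-1)^nC_n$. Summing this, and then replacing $x$ by $x-1$, we get
\begin{equation}\label{K}
K_n(x)=\sum_{k=0}^n(-1)^kC_k(x),\qquad K_n(x-1)=\sum_{k=0}^nK_k(x).
\end{equation}
In particular $K_n(0)=\sum_{k=0}^na^k/k!$ is positive and strictly increasing
in $n$.

\section{The generalized Charlier polynomials}

Put $\gamma_n:=1+NK_n(0)$ for $n\ge-1$. If $0\le m\le n$, then (\ref{orth})
and (\ref{K}) give
$$\langle C_m,K_n\rangle=(-1)^m\frac{a^m}{m!}+NC_m(0)K_n(0)=\gamma_nC_m(0).$$
So $K_n/\gamma_n$ and $K_{n-1}/\gamma_{n-1}$ have the same inner product with
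each of $C_0,\ldots,C_{n-1}$. Their difference has degree $n$, and we have
proved the following version of the well-known formula for adding a point
mass (compare \cite{Uv}).

\vspace{3mm}

{\bf Proposition.} {\em For every $N\ge0$ the orthogonal polynomials of
(\ref{ip}) are, up to constant factors,
\begin{equation}\label{y}
y_n=\frac{K_n}{\gamma_n}-\frac{K_{n-1}}{\gamma_{n-1}},\qquad n=0,1,2,\ldots.
\end{equation}}

The polynomial called $C_n^{a,N}$ in \cite{BK} is
$(-1)^n\gamma_{n-1}\gamma_ny_n$. The factor plays no role, since (\ref{DV})
is homogeneous.

\section{The difference equation}

We keep the conventions of \cite{BK}. In (\ref{DV}) the coefficients $A_i(x)$
with $i\ge1$ may be any functions of $x$ which do not depend on $n$, while
$A_0=A_0(n)$ may depend on $n$ but not on $x$. None of them depends on $N$.
The equation has to hold with $y=C_n^{a,N}$ for all $n\ge0$ and all $N>0$.
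For each $n$ the sum has only finitely many nonzero terms.

\vspace{3mm}

{\bf Theorem 1} (Bavinck and Koekoek). {\em There is exactly one choice of
coefficients for which (\ref{DV}) holds, namely
\begin{equation}\label{A0}
A_0(n)=(-1)^{n-1}C_{n-1}^{(a)}(-2),\qquad n\ge0,
\end{equation}
and, for $i\ge1$,
\begin{equation}\label{Ai}
A_i(x)=\sum_{k=1}^i(-1)^kC_{i-k}^{(-a)}(1-x)
\left[C_k^{(a)}(-1)C_k^{(a)}(x-2)-C_k^{(a)}(-2)C_k^{(a)}(x-1)\right].
\end{equation}}

We prove this in section 5. Formula (\ref{A0}) by itself forces the order to
be infinite, even if backward differences are admitted.

\vspace{3mm}

{\bf Theorem 2} (Bavinck and Koekoek). {\em Let
$D_i=\Delta^{k_i}\nabla^{i-k_i}$ with $0\le k_i\le i$, and suppose that, under
the same conventions, the polynomials $C_n^{a,N}$ satisfy
\begin{equation}\label{DVB}
N\sum_{i=0}^{\infty}B_i(x)D_iy(x)+Ly(x)+ny(x)=0.
\end{equation}
Then infinitely many $B_i$ are nonzero. In particular (\ref{DV}) has infinite
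order.}

\vspace{3mm}

{\bf Proof.} Suppose that $B_i=0$ for $i>m$. By (\ref{DVB}) the operator
$\B=\sum_{i=1}^mB_iD_i$ maps polynomials to polynomials without raising the
degree. We have
$$D_ix^n=n(n-1)\cdots(n-i+1)x^{n-i}+\text{terms of lower degree}.$$
Applying $\B$ to $x,x^2,\ldots,x^m$ in turn, we see that $B_i$ is a polynomial
of degree at most $i$. Let $b_i$ be its coefficient of $x^i$. As $(L+n)y_n$
has degree less than $n$, the coefficient of $x^n$ in (\ref{DVB}) gives
$$B_0(n)=-\sum_{i=1}^mb_i\,n(n-1)\cdots(n-i+1),$$
a polynomial in $n$.

On polynomials $\nabla=\Delta-\Delta^2+\Delta^3-\cdots$, so (\ref{DVB}) can be
put in the form (\ref{DV}) with $A_0=B_0$. Theorem 1 and (\ref{K}) now give
$B_0(n)=K_{n-1}(-1)=\sum_{k<n}K_k(0)$. Hence
$$B_0(n+1)-2B_0(n)+B_0(n-1)=\frac{a^n}{n!},\qquad n\ge1.$$
This is impossible, since a nonzero polynomial in $n$ cannot tend to zero.

\section{Proof of theorem 1}

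With $\A=\sum_{i\ge1}A_i(x)\Delta^i$, equation (\ref{DV}) reads
\begin{equation}\label{eig}
(L+N\A)y_n=-\bigl(n+NA_0(n)\bigr)y_n.
\end{equation}
We first regard $\A$ as any linear map from polynomials to functions,
independent of $N$ and with $\A1=0$, and show that (\ref{eig}) has exactly one
solution $(\A,A_0)$. Then we expand $\A$ in powers of $\Delta$.

\vspace{3mm}

{\em Existence.} For $N\ge0$ put
\begin{equation}\label{lam}
\lambda_n:=\sum_{k=0}^{n-1}\gamma_k=n+NK_{n-1}(-1),
\end{equation}
where the second equality comes from (\ref{K}). Define a linear operator $T_N$
on the polynomials by $T_Ny_n=-\lambda_ny_n$. For $N=0$ we have
$y_n=(-1)^nC_n$ and $\lambda_n=n$, so $T_0=L$. Since
$K_n/\gamma_n=y_0+\cdots+y_n$, summation by parts gives
\begin{equation}\label{abel}
T_N\frac{K_n}{\gamma_n}
=-\sum_{k=0}^n\lambda_k
\left(\frac{K_k}{\gamma_k}-\frac{K_{k-1}}{\gamma_{k-1}}\right)
=\sum_{k=0}^n\frac{\lambda_{k+1}-\lambda_k}{\gamma_k}K_k
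-\lambda_{n+1}\frac{K_n}{\gamma_n}.
\end{equation}
The choice (\ref{lam}) makes every quotient in the last sum equal to $1$, so
this sum is $K_n(x-1)$ by (\ref{K}). Multiplying by $\gamma_n$ we find
$$T_NK_n(x)=\bigl[1+NK_n(0)\bigr]K_n(x-1)-\bigl[n+1+NK_n(-1)\bigr]K_n(x).$$
The basis $K_n$ does not depend on $N$. Hence $T_N=T_0+N\A=L+N\A$, where
\begin{equation}\label{A}
\A K_n(x):=K_n(0)K_n(x-1)-K_n(-1)K_n(x).
\end{equation}
Thus $\A1=0$, and (\ref{eig}) holds with $A_0(n)=K_{n-1}(-1)$, which is
(\ref{A0}).

\vspace{3mm}

{\em Uniqueness.} Subtracting two solutions of (\ref{eig}) we get
$Sy_n=\mu_ny_n$ for all $N>0$, where the linear map $S$ and the numbers
$\mu_n$ do not depend on $N$. Since $S1=0$, we have $\mu_0=0$. For $n\ge1$ the
map $S-\mu_n$ annihilates
$$\gamma_ny_n=K_n-\frac{1+NK_n(0)}{1+NK_{n-1}(0)}\,K_{n-1}.$$
The quotient is strictly increasing in $N$, because $K_n(0)>K_{n-1}(0)$. Two
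values of $N$ therefore give both $SK_n=\mu_nK_n$ and
$SK_{n-1}=\mu_nK_{n-1}$. Hence $\mu_n=\mu_{n-1}=\cdots=\mu_0=0$ and $S=0$.

\vspace{3mm}

{\em The coefficients.} The operator $\sum_{i\ge1}A_i(x)\Delta^i$ equals the
map (\ref{A}) if and only if the two agree on every $C_n(x-1)=(-1)^nK_n(x)$.
Both vanish for $n=0$, so the condition is
$$\sum_{i=1}^nA_i(x)C_{n-i}(x-1)=(-1)^n\A K_n(x),\qquad n\ge1.$$
Multiply by $t^n$, sum over $n$ and divide by $e^{-at}(1+t)^{x-1}$. By
(\ref{gen}) we obtain the equivalent identity of formal power series
$$\sum_{i=1}^{\infty}A_i(x)t^i
=e^{at}(1+t)^{1-x}\sum_{k=1}^{\infty}(-1)^k\A K_k(x)\,t^k.$$
Here $e^{at}(1+t)^{1-x}=\sum_{j\ge0}C_j^{(-a)}(1-x)t^j$, and by (\ref{A})
$\A K_k(x)$ is the expression in square brackets in (\ref{Ai}). So the
identity holds if and only if the $A_i$ are given by (\ref{Ai}), and the proof
is complete.

\section{Some remarks}

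The uniqueness proof needs (\ref{DV}) for only two positive values of $N$. One
value would not be enough, since for fixed $N$ the eigenvalues on the basis
$y_n$ can be prescribed at will.

The existence and uniqueness arguments use very little about the Charlier
weight. Let $P_n$ be orthonormal polynomials for a positive measure, with
$P_n(0)\ne0$ for all $n$, and let $LP_n=-\ell_nP_n$ with $\ell_0=0$. Add a mass
$N$ at the origin and put $K_n(x)=\sum_{k\le n}P_k(0)P_k(x)$. Then (\ref{y})
holds with the same proof. For
$\lambda_n=\sum_{k<n}(\ell_{k+1}-\ell_k)\gamma_k$, formula (\ref{abel}) becomes
$$T_NK_n=\gamma_n\sum_{k=0}^n(\ell_{k+1}-\ell_k)K_k-\lambda_{n+1}K_n,$$
so again $T_N=L+N\A$, and the uniqueness argument is unchanged. This recovers
the existence and uniqueness of the equations in \cite{KK} and \cite{BH}. For
general results of this type see \cite{Bav}.

Finally, theorem 2 can be sharpened. {\em Fix one value $N>0$, and let
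$\B=\sum_{i=1}^mB_i(x)D_i$ have coefficients which are independent of $n$ but
may depend on $N$. If $\B y_n=\mu_ny_n$ for all $n$, with numbers $\mu_n$,
then $\B=0$.} Indeed, as in section 4 each $B_i$ is a polynomial of degree at
most $i$. By the binomial theorem, $\B x^n=\mu_nx^n+\nu_nx^{n-1}+\cdots$ with
$\mu_n$ and $\nu_n$ polynomials in $n$. If $x^n+c_nx^{n-1}+\cdots$ is the monic
multiple of $y_n$, then $(\mu_n-\mu_{n-1})c_n=\nu_n$ for $n\ge1$. From
(\ref{y}) we have
$$(-1)^n\gamma_ny_n(x)=C_n(x)+\frac{Na^n}{n!\,\gamma_{n-1}}C_{n-1}(x-1),$$
and so, by (\ref{gen}),
$$c_n=-\binom n2-an+\varepsilon_n,\qquad
\varepsilon_n:=\frac{Na^n}{(n-1)!\,\gamma_{n-1}}>0.$$
Thus $(\mu_n-\mu_{n-1})\varepsilon_n$ is a polynomial in $n$. It tends to zero
because $\gamma_{n-1}\ge1$, so it vanishes identically. Hence $\mu_n=\mu_0=0$
for all $n$, and $\B=0$.

\end{document}
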